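\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=2.5cm,a4paper]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\setlist[enumerate,1]{label=\textup{(\arabic*)}}

\newcommand{\bN}{\mathbb N}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}
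\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\sL}{\mathsf L}
\newcommand{\hA}{\widehat A}
\newcommand{\hR}{\widehat R}
\DeclareMathOperator{\nr}{nr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\begin{document}

\title{Factorization theory without transfer: Weyl algebras and definite orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We determine the systems of sets of lengths of two classical families of noncommutative rings that are out of reach of transfer homomorphisms.
  Call a ring \emph{universal} if every finite poset with a least and a greatest element is the poset of principal right ideals containing some non zero-divisor.
  In such a ring every finite non-empty set of integers greater than $1$ is a set of lengths, and the number of factorizations of each length can be prescribed.
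  We show that the Weyl algebras over a field of characteristic $0$ are universal, as are the enveloping algebras of all non-abelian finite-dimensional complex Lie algebras, and the quantum planes and quantum Weyl algebras whose parameter is not a root of unity.
  We also show that an order in a central simple algebra over a global field is universal as soon as it has a stably free right ideal that is not free.
  For maximal orders this gives a dichotomy: either the sets of lengths are those of a monoid of zero-sum sequences over a ray class group, or the order is universal.
\end{abstract}

\maketitle

\section{Introduction}

A basic problem of factorization theory is to describe, for a given ring, the sets of lengths of the factorizations of its elements into atoms.
The most successful method is to construct a transfer homomorphism to a monoid of zero-sum sequences over a class group.
If this group is finite, then sets of lengths have bounded gaps and are close to arithmetical progressions (see \cite{GHK06,Ger16}).
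At the other extreme, Kainrath \cite{Kai99} showed that every finite non-empty subset of $\bN_{\ge 2}$ is a set of lengths in a commutative Krull monoid with infinite class group and prime divisors in all classes, and Frisch \cite{Fri13} proved the same for the ring of integer-valued polynomials over $\bZ$.

The transfer method was carried over to noncommutative rings by Smertnig \cite{Sme13,Sme19} and by Baeth and Smertnig \cite{BS15}; see \cite{Sme26} for a recent survey.
It applies to a maximal order in a central simple algebra over a global field provided that the order is \emph{Hermite}, meaning that its stably free right ideals are free.
This hypothesis fails for two prominent families of Dedekind prime rings.

The first consists of definite orders.
Only finitely many orders in totally definite quaternion algebras over number fields are Hermite \cite{SV19}.
For a non-Hermite maximal order over a ring of algebraic integers, Smertnig \cite[Theorem~1.2]{Sme13} showed that there is no transfer homomorphism to a monoid of zero-sum sequences, that every positive integer is a gap in some set of lengths, and that any two integers $k$,~$l \ge 3$ lie in a common set of lengths.
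The second family consists of the first Weyl algebras $A_1(K)$ in characteristic $0$.
Non-free stably free right ideals exist in all Weyl algebras and in the enveloping algebras of all non-abelian finite-dimensional Lie algebras \cite{Sta85}.
An element of one of these algebras has only finitely many factorizations, by a theorem of Bell, Heinle and Levandovskyy \cite{BHL17}, while Bell, Brown, Nazemian and Smertnig \cite[Section~8]{BBNS23} showed that $A_1(K)$ has no transfer homomorphism to a commutative Krull monoid.
To our knowledge, the problem of determining the system of sets of lengths has remained open for every ring in either family.

In this paper we solve the problem for both families, and obtain a considerably finer result.
The factorizations of an element $a$ are the maximal chains in the poset $\cP(a)$ of principal right ideals containing $a$.
In Section~\ref{sec:posets} we call a ring \emph{universal} if every finite poset with a least and a greatest element occurs as some $\cP(a)$, and in Proposition~\ref{prop:lengths} we deduce that every finite non-empty subset of $\bN_{\ge 2}$ is then a set of lengths, with any prescribed multiplicities.
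For comparison, the posets that occur in free algebras are the finite distributive lattices, by work of Bergman and Cohn (see \cite[Chapter~4]{Coh06}).

Our starting point is the idea behind \cite[Section~7]{BS15} and \cite{Sme13}.
There, $\cP(a)$ is placed inside a modular lattice of one-sided ideals, in which two consecutive steps belonging to different primes can be transposed.
The Hermite hypothesis guarantees that the norm of an ideal decides whether it is principal, so that transpositions produce new factorizations.
We keep the modular lattice and show that, without this hypothesis, one can prescribe which of its members come from principal ideals.

In Section~\ref{sec:ore} we treat Ore extensions of $K[x]$.
Here the modular lattice is that of the corresponding principal ideal domain over $K(x)$.
We force it to be a chain, and then use one point of the affine line for each element of the given poset to decide which segments of the chain have polynomial coefficients.
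This yields Theorems~\ref{thm:diff} and~\ref{thm:quantum}, and Corollary~\ref{cor:weyl} records that all Weyl algebras in characteristic $0$, as well as the enveloping algebras of all non-abelian finite-dimensional Lie algebras over an algebraically closed field of characteristic $0$, are universal.
The combination of congruence conditions with an Eisenstein-type condition follows \cite{Fri13}, and our local construction was suggested by the description of the right ideals of $A_1(K)$ due to Cannings and Holland \cite{CH94}.

In Section~\ref{sec:orders} we prove that every non-Hermite order in a central simple algebra over a global field is universal (Theorem~\ref{thm:orders}).
Now the modular lattice is Boolean, and transposition is used to carry a whole configuration of ideals along a single new prime.
For maximal orders we arrive at the dichotomy of Corollary~\ref{cor:dichotomy}, in any degree and over number fields and function fields alike.

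\section{Preliminaries}\label{sec:prelim}

\subsection*{Notation}
We write $\bN$ for the positive integers, $\bN_0=\bN\cup\{0\}$, and $[a,b]$ for the set of integers from $a$ to $b$.
For a ring $R$, the group of units is $R^\times$ and the semigroup of non zero-divisors is $R^\bullet$.
Every ring whose factorizations we study is a domain or an order in a central simple algebra, so that factors of elements of $R^\bullet$ lie in $R^\bullet$.

\subsection*{Factorizations and sets of lengths}
A non-unit of $R^\bullet$ is an \emph{atom} if it is not a product of two non-units.
A \emph{rigid factorization} of a non-unit $a \in R^\bullet$ is a representation $a=u_1\cdots u_k$ as a product of atoms, taken up to replacing $u_i$,~$u_{i+1}$ by $u_i\varepsilon^{-1}$,~$\varepsilon u_{i+1}$ with $\varepsilon \in R^\times$ (see \cite[Section~3]{BS15}).
The numbers $k$ that occur form the \emph{set of lengths} $\sL(a)$, and $\sL(a)=\{0\}$ for a unit $a$.
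We put $\cL(R^\bullet)=\{\, \sL(a) : a \in R^\bullet \,\}$, denote by $\Delta(R^\bullet)$ the set of differences of consecutive elements of sets of lengths, and denote by $\cU_k(R^\bullet)$ the union of all sets of lengths containing $k$.
The ring has \emph{bounded factorizations} if each $\sL(a)$ is finite and non-empty.
In this case $\cL(R^\bullet)$ is contained in
\[
  \cL_{\max} = \big\{ \{0\}, \{1\} \big\} \cup \{\, L \subset \bN_{\ge 2} : L \text{ is finite and non-empty} \,\}.
\]
Iterated Ore extensions of a field by automorphisms and skew derivations have bounded factorizations, and so do enveloping algebras \cite[Section~3]{BBNS23}.
The only property of a (weak) transfer homomorphism $\theta$ that we need is that $\sL(\theta(a))=\sL(a)$ for all $a$ (see \cite[Section~2]{BS15}).

\subsection*{Orders and ideles}
Let $K$ be a global field and let $S_\infty$ be a finite non-empty set of places containing the archimedean ones.
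The elements of $K$ that are integral outside $S_\infty$ form a \emph{holomorphy ring} $\cO$, and we call its maximal ideals \emph{primes}.
Let $A$ be a central simple $K$-algebra of degree $n$, with reduced norm $\nr$, and let $R \subset A$ be an $\cO$-order.
Subscripts denote completions, and the superscript $1$ denotes the group of elements of reduced norm $1$.
A prime $\fp$ is \emph{good} if $R_\fp \cong M_n(\cO_\fp)$, which holds for almost all $\fp$.

Let $\hR=\prod_\fp R_\fp$, and let $\hA^\times$ be the restricted product of the groups $A_\fp^\times$ with respect to the $R_\fp^\times$, taken over all primes.
We embed $A^\times$ diagonally and $A_\fp^\times$ as a factor.
For $\xi \in \hA^\times$, let $\xi R$ be the right $R$-lattice in $A$ with completions $\xi_\fp R_\fp$.
It is principal if and only if $\xi$ lies in
\[
  Y = A^\times \hR^\times .
\]
As a union of cosets of the open subgroup $\hR^\times$, the set $Y$ is open and closed.
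We shall use the following classical theorems.

\begin{enumerate}[label=\textup{(\textbf{F\arabic*})},ref=\textup{(F\arabic*)}]
  \item\label{f:sa} (Strong approximation \cite{Kne66,Pra77}.)
    If $T \supset S_\infty$ is a finite set of places and $A_v^1$ is non-compact for some $v \in T$, then $A^1$ is dense in the restricted product of the $A_v^1$ with $v \notin T$.
  \item\label{f:compact} (\cite[Section~3.1]{Wei82}.)
    If $A$ is a division algebra, then $A^1$ is discrete and cocompact in the restricted product of the $A_v^1$ over all places.
  \item\label{f:hm} (Howe and Moore \cite{HM79}.)
    Let $k$ be a non-archimedean local field and $n \ge 2$.
    The matrix coefficients of a continuous unitary representation of $\SL_n(k)$ without nonzero invariant vectors vanish at infinity.
  \item\label{f:dirichlet} (Dirichlet's theorem; see \cite[Section~VII.13]{Neu99} and \cite[Chapter~9]{Ros02}.)
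    In a holomorphy ring, the primes in any given ray class have positive Dirichlet density.
  \item\label{f:sk} (\cite{Wan50,Yan75}.)
    The commutator subgroup of $A^\times$ is $A^1$.
\end{enumerate}

\section{Posets of divisors}\label{sec:posets}

\begin{definition}
  For $a \in R^\bullet$, let $\cP(a)=\cP_R(a)$ be the set of principal right ideals of $R$ that contain $a$, ordered by reverse inclusion.
  The ring $R$ is \emph{universal} if every finite poset with a least and a greatest element is isomorphic to $\cP(a)$ for some $a \in R^\bullet$.
\end{definition}

Sending $a=u_1\cdots u_k$ to $R \supsetneq u_1R \supsetneq u_1u_2R \supsetneq \cdots \supsetneq aR$ gives a length-preserving bijection from the rigid factorizations of a non-unit $a$ to the finite maximal chains of $\cP(a)$.
This is the correspondence used, with left ideals, in \cite[Section~7]{BS15}.

\begin{proposition}\label{prop:lengths}
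  Let $R$ be universal.
  \begin{enumerate}
    \item Let $L \subset \bN_{\ge 2}$ be finite and non-empty, and let $\nu\colon L \to \bN$ be a map.
      Then there exists $a \in R^\bullet$ with $\sL(a)=L$ that has exactly $\nu(l)$ rigid factorizations of length $l$ for each $l \in L$.
    \item We have $\Delta(R^\bullet)=\bN$, and $\cU_k(R^\bullet)=\bN_{\ge 2}$ for all $k \ge 2$.
    \item If $R$ has bounded factorizations, then $\cL(R^\bullet)=\cL_{\max}$.
  \end{enumerate}
\end{proposition}

\begin{proof}
  For each $l \in L$ take $\nu(l)$ chains with $l-1$ elements.
  Form the disjoint union of all these chains, and adjoin a least and a greatest element.
  An element realizing this poset satisfies (1).
  Statements (2) and (3) follow from (1).
\end{proof}

\begin{definition}
  Let $m \in \bN$.
  A \emph{pattern} is a sequence $X_0,\ldots,X_m$ of distinct subsets of $[1,m]$ such that $X_0=\emptyset$, $X_m=[1,m]$, and $X_i \subset X_j$ implies $i \le j$.
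  We regard it as a poset under inclusion.
\end{definition}

\begin{lemma}\label{lem:reduce}
  \mbox{}
  \begin{enumerate}
    \item If every pattern is isomorphic to some $\cP_R(a)$, then $R$ is universal.
    \item Let $R=\bigcup_{i \ge 0} F_i$ be a filtered ring whose associated graded ring is a domain.
      If the subring $F_0$ is universal, then so is $R$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (1) The poset with one element is $\cP(1)$.
  Enumerate any other finite poset with a least and a greatest element as $p_0,\ldots,p_m$, in such a way that $p_i \le p_j$ implies $i \le j$.
  The sets $X_j=\{\, l \in [1,m] : p_l \le p_j \,\}$ form a pattern isomorphic to it.

  (2) The filtration degree is additive on products, so every factor of a nonzero element of $F_0$ lies in $F_0$.
  Hence $\cP_R(a) \cong \cP_{F_0}(a)$ for all $a \in F_0^\bullet$.
\end{proof}

\section{Weyl algebras and Ore extensions}\label{sec:ore}

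\begin{center}
  \emph{In this section $K$ is a field, $D=K[x]$, and $F=K(x)$.}
\end{center}

For a monic irreducible $\pi \in D$, let $v_\pi$ be the corresponding valuation and $D_\pi \subset F$ its valuation ring.
If $\pi=x-c$, we write $v_c$ and $D_c$.
Zeros and poles always refer to these valuations, and not to the place at infinity.
We work in a skew polynomial ring $B=\bigoplus_{i \ge 0} F\tau^i$ of one of two kinds.
In each case $B$ acts on $F$, and we write $f(r)$ for the result of applying $f \in B$ to $r \in F$.
\begin{itemize}
  \item In the \emph{differential case}, $K$ has characteristic $0$, $B=F[\partial]$ with $\partial=d/dx$, and $\tau=x\partial$.
    Thus $\tau r=r\tau+xr'$.
    We set $\mu_s=s$ for $s \in \bZ$.
  \item In the \emph{quantum case}, $q \in K^\times$ is not a root of unity, $\sigma$ is the $K$-automorphism of $F$ with $\sigma(x)=qx$, and $\tau r=\sigma(r)\tau$.
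    Here $\tau$ acts as $\sigma$, and we set $\mu_s=q^s$ for $s \in \bZ$.
\end{itemize}
In both cases $\tau(x^s)=\mu_sx^s$, and the $\mu_s$ are pairwise distinct.
The degree of $f \in B$ in $\tau$ is its \emph{order}, $\ord f$.
Given $f_1,\ldots,f_m \in B$ and $0 \le i \le j \le m$, we abbreviate
\[
  f_{i,j}=f_{i+1}f_{i+2}\cdots f_j .
\]

The subring $\Lambda=\bigoplus_i D_0\tau^i$ satisfies $x\Lambda=\Lambda x$.
Evaluating coefficients at $0$ gives a ring homomorphism $\Lambda \to K[T]$, $g \mapsto \overline g$, with $\overline\tau=T$ and kernel $x\Lambda$.
Since $K[T]$ is a domain, $v(\sum_i a_i\tau^i)=\min_i v_0(a_i)$ is additive on products in $B$.
For $g \in \Lambda$ and $s \in \bZ$ we have
\begin{equation}\label{eq:zero}
  g(x^s) \in \overline g(\mu_s)\,x^s+x^{s+1}D_0
  \qquad\text{and}\qquad
  \overline{x^{-s}gx^s}\,(\mu_1)=\overline g(\mu_{s+1}).
\end{equation}

We first single out products that factor in only one way in $B$.
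The two conditions below are familiar from linear differential equations (see \cite{vdPS03}): the first imposes maximally unipotent monodromy at $0$, and the second a single slope at infinity.

\begin{definition}
  A \emph{rigid system} is a sequence of elements $f_j=\sum_{i=0}^3 a_{j,i}\tau^i \in \Lambda$, for $j \in [1,m]$, with the following properties.
  \begin{enumerate}[label=\textup{(\textbf{R\arabic*})},ref=\textup{(R\arabic*)}]
    \item\label{r:zero} $\overline{f_j} \in K^\times (T-\mu_1)^3$ for all $j$.
    \item\label{r:inf} There exists $e \in \bN$, not divisible by $3$, such that $3\deg a_{j,i}+ei \le 3\deg a_{j,0}$ for all $i$ and $j$, with equality when $i=3$.
  \end{enumerate}
\end{definition}

\begin{lemma}\label{lem:approx}
  Let $h$,~$\lambda \in D$ with $h(0)\lambda(0)\ne 0$, let $C \subset K^\times$ be a finite set containing no zero of $h$, and let $N \in \bN$.
  Let $r_{c,j,i} \in F$ be given for $c \in C$, $j \in [1,m]$ and $i \in [0,2]$.
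  Then there exists a rigid system in which every $a_{j,3}$ equals $\lambda$ and, for $i \in [0,2]$, the function $h^{-3}a_{j,i}$ has no poles outside $C$ and $v_c(a_{j,i}-r_{c,j,i}) \ge N$ for all $c \in C$.
\end{lemma}

\begin{proof}
  Once $a_{j,3}=\lambda$ is fixed, \ref{r:zero} prescribes the values $a_{j,i}(0)$.
  The Chinese Remainder Theorem therefore gives coefficients satisfying everything except possibly \ref{r:inf}.
  Now add $x^kh^3\prod_{c \in C}(x-c)^N$ to each $a_{j,0}$, where $k \ge 1$ is chosen such that this polynomial has degree $\deg\lambda+e$ with $3 \nmid e$.
  The earlier conditions are preserved, and \ref{r:inf} holds if $e$ is large.
\end{proof}

\begin{lemma}\label{lem:rigid}
  Let $f_1,\ldots,f_m$ be a rigid system, and let $f_{0,m}=bc$ with $b$,~$c \in B$.
  Then $b=f_{0,j}r$ and $c=r^{-1}f_{j,m}$ for some $j \in [0,m]$ and $r \in F^\times$.
\end{lemma}

\begin{proof}
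  Let $d=\ord c$.
  We first show that $3 \mid d$.
  Filter $B$ by giving $\sum_i a_i\tau^i$ the weight $\max_i(3\deg a_i+ei)$.
  The associated graded ring is the domain $K[x^{\pm 1}][\tau]$, where $\tau x=x\tau$ in the differential case and $\tau x=qx\tau$ in the quantum case.
  Thus leading forms multiply.
  By \ref{r:inf}, both $\tau^0$ and $\tau^3$ occur in the leading form of each $f_j$, so $\tau^0$ and $\tau^{3m}$ occur in that of $bc$.
  Since $\ord b+d=3m$, both $\tau^0$ and $\tau^d$ occur in the leading form of $c$.
  These two terms have the same weight, whence $3 \mid ed$ and so $3 \mid d$.

  Choose $j$ such that $c_1=f_{j,m}$ has order $d$, and let $b_1=f_{0,j}$.
  After replacing $(b,c)$ by $(br^{-1},rc)$ for a suitable $r \in F^\times$, we may assume that $c$ and $c_1$ have the same leading coefficient, and we have to show that $c=c_1$.
  By \ref{r:zero}, the leading coefficients of $c$ and $bc$ are units of $D_0$, and hence so is that of $b$.
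  Thus $v(b)$,~$v(c) \le 0$, and $v(bc)=0$ forces $v(b)=v(c)=0$.
  Now $\overline b\,\overline c \in K^\times(T-\mu_1)^{3m}$.
  Therefore $\overline b$ has no root other than $\mu_1$, and $\overline c=\overline{c_1} \in K^\times (T-\mu_1)^d$.

  Suppose that $c \ne c_1$.
  Then $c-c_1=x^sg$ with $s \ge 1$, $v(g)=0$ and $\ord g<d$.
  From $bc=b_1c_1$ we obtain
  \[
    (x^{-s}bx^s)\,g=x^{-s}(b_1-b)\,c_1 .
  \]
  The additivity of $v$ gives $x^{-s}(b_1-b) \in \Lambda$.
  Reducing modulo $x$, we find that $(T-\mu_1)^d$ divides $\overline{x^{-s}bx^s}\cdot\overline g$.
  By \eqref{eq:zero}, the first factor takes the value $\overline b(\mu_{s+1})\ne 0$ at $\mu_1$.
  So $(T-\mu_1)^d$ divides the nonzero polynomial $\overline g$, whose degree is less than $d$.
  This is a contradiction.
\end{proof}

\begin{proposition}\label{prop:criterion}
  Let $R \subset B$ be a $K$-subalgebra whose elements map $D_0$ into itself.
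  Let $X_0,\ldots,X_m$ be a pattern, and let $f_1,\ldots,f_m$ be a rigid system with the following properties.
  \begin{enumerate}
    \item For $i \le j$, we have $f_{i,j} \in R$ if and only if $X_i \subset X_j$.
    \item If $j \in [0,m]$ and $r \in F^\times$ are such that $f_{0,j}r \in R$ and $r^{-1}f_{j,m} \in R$, then $v_\pi(r)=0$ for all $\pi \ne x$.
  \end{enumerate}
  Then $a=f_{0,m}$ lies in $R$, and $X_j \mapsto f_{0,j}R$ is an isomorphism from the pattern to $\cP_R(a)$.
\end{proposition}

\begin{proof}
  By (1), both factors in $a=f_{0,j}f_{j,m}$ lie in $R$.
  We have $f_{0,j} \in f_{0,i}R$ if and only if $i \le j$ and $f_{i,j} \in R$, that is, if and only if $X_i \subset X_j$.
  So the map is an order embedding.

  To prove surjectivity, let $a=bc$ with $b$,~$c \in R$, and write $b=f_{0,j}r$ and $c=r^{-1}f_{j,m}$ by Lemma~\ref{lem:rigid}.
  By \ref{r:zero} and \eqref{eq:zero}, the function $f_{0,j}(x^{-1})=b(r^{-1}x^{-1})$ has a pole at $0$, and the function $f_{j,m}(1)=r\cdot c(1)$ is a unit of $D_0$.
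  As $b$ and $c$ preserve $D_0$, the first fact gives $v_0(r) \ge 0$ and the second gives $v_0(r) \le 0$.
  Together with (2), this shows that $r \in K^\times$, and so $bR=f_{0,j}R$.
\end{proof}

\subsection*{Differential operators}
The next lemma realizes one coordinate of a pattern at one point.

\begin{lemma}\label{lem:local}
  In the differential case, let $c \in K^\times$, $z=x-c$, and $W=D_c[\partial]=D_c[\tau]$.
  Let $\epsilon_0,\ldots,\epsilon_m \in \{0,1\}$ with $\epsilon_0=0$ and $\epsilon_m=1$.
  Then there exist $N \in \bN$ and $w_1,\ldots,w_m \in B$ of order at most $2$ such that, for any choice of elements $f_j \in w_j+z^NW$ of order at most $3$,
  \begin{enumerate}
    \item for $i \le j$, we have $f_{i,j} \in W$ if and only if $\epsilon_i \le \epsilon_j$, and
    \item $f_{0,j} \notin Wz$ and $f_{j,m} \notin zW$ for all $j \in [0,m]$.
  \end{enumerate}
\end{lemma}

\begin{proof}
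  Give the operators of order at most $d$ the $z$-adic topology on their coefficients.
  Multiplication is continuous on these spaces.
  Each of $W$, $zW$ and $Wz=\{\, f : fz^{-1} \in W \,\}$ meets such a space in an open, and hence closed, additive subgroup.
  So (1) and (2) are open conditions on $(f_1,\ldots,f_m)$, and it suffices to find $w_1,\ldots,w_m$ that satisfy them.

  Let $\vartheta=z\partial$, and define
  \[
    \varphi=(\vartheta+2)(\vartheta-1)+z^3, \qquad \psi=z^{-3}\vartheta(\vartheta-2).
  \]
  The identities $\vartheta z^s=z^s(\vartheta+s)$ and $z^3\partial^3=\vartheta(\vartheta-1)(\vartheta-2)$ in $B$ give
  \begin{equation}\label{eq:products}
    \varphi\psi=\partial^3\cdot(\vartheta-4)+\vartheta(\vartheta-2),
    \qquad
    \psi\varphi=\partial^3\cdot(\vartheta+2)+(\vartheta+3)(\vartheta+1).
  \end{equation}
  Let $w_j$ be $\varphi$, $1$ or $\psi$ according as $\epsilon_j-\epsilon_{j-1}$ is $1$, $0$ or $-1$.
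  For $(\epsilon_i,\epsilon_j)=(0,0)$, $(0,1)$, $(1,1)$, $(1,0)$, the product $w_{i,j}$ then has the respective form
  \[
    (\varphi\psi)^k, \qquad (\varphi\psi)^k\varphi=\varphi(\psi\varphi)^k, \qquad (\psi\varphi)^k, \qquad \psi(\varphi\psi)^k,
  \]
  with $k \in \bN_0$.
  The first three lie in $W$ by \eqref{eq:products}.
  The operator $\varphi\psi$ sends $z$ to $-z$, and $\psi$ sends $z$ to $-z^{-2}$.
  So the fourth does not preserve $D_c$ and is not in $W$.
  This proves (1).

  For (2) we let the operators act on Laurent polynomials in $z$.
  If such a polynomial has valuation $s<0$, then its image under $\varphi\psi$ has valuation $s-3$, because $(s-4)s(s-1)(s-2)\ne 0$.
  Moreover $\varphi(z^{-1})=-2z^{-1}+z^2$.
  Hence $w_{0,j}(z^{-1}) \notin D_c$, which shows that $w_{0,j} \notin Wz$.
  In the same way, $\psi\varphi$ lowers every valuation $s \ge 3$ by exactly $3$, while $\varphi$ multiplies the constant term of a polynomial by $-2$.
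  As $w_{j,m}$ is $(\psi\varphi)^k$ or $\varphi(\psi\varphi)^k$, it sends $z^{3k}$ to a unit of $D_c$.
  Thus $w_{j,m} \notin zW$.
\end{proof}

\begin{theorem}\label{thm:diff}
  Let $K$ be a field of characteristic $0$ and let $0 \ne h \in K[x]$.
  Then the algebra
  \[
    R=K\langle x,y \mid yx-xy=h \rangle
  \]
  is universal, and $\cL(R^\bullet)=\cL_{\max}$.
  In particular, this holds for the first Weyl algebra $A_1(K)$.
\end{theorem}

\begin{proof}
  After a translation of $x$ we may assume that $h(0)\ne 0$.
  We embed $R$ in $B$ by $y \mapsto h\partial$, so that its elements preserve $D_0$.
  The identity $h^{i+1}\partial^{i+1}=(h\partial-ih')h^i\partial^i$ shows that $R=\bigoplus_i Dh^i\partial^i$.
  Thus $R$ is the intersection of the rings $R_\pi=D_\pi[h\partial]=\bigoplus_i D_\pi h^i\partial^i$.

  Let $X_0,\ldots,X_m$ be a pattern.
  Choose distinct $c_1,\ldots,c_m \in K^\times$ that are not zeros of $h$, so that $R_{x-c_l}=D_{c_l}[\partial]$.
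  For each $l \in [1,m]$, apply Lemma~\ref{lem:local} at $c_l$, where $\epsilon_j=1$ if and only if $l \in X_j$.
  We may use the same $N$ for all $l$.
  Lemma~\ref{lem:approx}, with $C=\{c_1,\ldots,c_m\}$ and $\lambda=h^3\prod_l (x-c_l)^N$, provides a rigid system $f_1,\ldots,f_m$ that satisfies the conclusions of Lemma~\ref{lem:local} at every $c_l$.

  Suppose that $\pi$ is none of the $x-c_l$.
  Then all coefficients of $f_j$ lie in $h^3D_\pi$, and so $f_j \in R_\pi$.
  Consequently, $f_{i,j} \in R$ if and only if $f_{i,j} \in R_{x-c_l}$ for all $l$, which is equivalent to $X_i \subset X_j$.
  This is condition (1) of Proposition~\ref{prop:criterion}.

  Next we claim that
  \[
    f_{0,j} \notin R_\pi\pi \quad\text{and}\quad f_{j,m} \notin \pi R_\pi \qquad\text{for all $\pi \ne x$ and $j \in [0,m]$.}
  \]
  For $\pi=x-c_l$ this is Lemma~\ref{lem:local}(2).
  For the remaining $\pi \ne x$, the coefficient of $h^3\partial^3$ in each $f_j$ is the unit $x^3\prod_l(x-c_l)^N$ of $D_\pi$.
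  So, in the basis $(h^i\partial^i)_i$, every $f_{i,j}$ has a unit as its leading coefficient, and the claim follows.

  Now let $f_{0,j}r \in R$ and $r^{-1}f_{j,m} \in R$ with $r \in F^\times$.
  If $v_\pi(r)<0$, then $f_{0,j} \in R_\pi\pi$, and if $v_\pi(r)>0$, then $f_{j,m} \in \pi R_\pi$.
  Hence condition (2) holds as well, and the pattern is realized in $R$.
  We conclude by Lemma~\ref{lem:reduce}(1) and Proposition~\ref{prop:lengths}.
\end{proof}

\begin{corollary}\label{cor:weyl}
  Let $K$ be a field of characteristic $0$.
  Each of the following algebras $R$ is universal and satisfies $\cL(R^\bullet)=\cL_{\max}$.
  \begin{enumerate}
    \item The Weyl algebra $A_n(K)$, for $n \in \bN$.
    \item The enveloping algebra $U(\fg)$ of a non-abelian finite-dimensional Lie algebra $\fg$, if $K$ is algebraically closed.
  \end{enumerate}
\end{corollary}

\begin{proof}
  By Proposition~\ref{prop:lengths} it suffices to prove universality.

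  (1) Filter $A_n(K)=A_1(K)\otimes A_{n-1}(K)$ by the total degree in the generators of the second factor.
  The graded ring is a polynomial ring over $A_1(K)$, so Lemma~\ref{lem:reduce}(2) applies.

  (2) Let $\fh \subset \fg$ be a subalgebra, and filter $U(\fg)$ by placing $\fh$ in degree $0$ and $\fg$ in degree at most $1$.
  By the Poincar\'e--Birkhoff--Witt theorem, the graded ring is the domain $U(\fh \ltimes \fg/\fh)$, with $\fg/\fh$ abelian.
  By Lemma~\ref{lem:reduce}(2), we only need one subalgebra $\fh$ for which $U(\fh)$ is universal.

  If the adjoint action of some element has a nonzero eigenvalue, then $\fg$ has a subalgebra with basis $x$,~$y$ and $[y,x]=x$.
  Its enveloping algebra is universal by Theorem~\ref{thm:diff}.
  Otherwise $\fg$ is nilpotent, by Engel's theorem.
  Choose a non-central $x$ in the second center, and $y$ with $z=[y,x]\ne 0$.
  These three elements span a Heisenberg algebra $\fh$.
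  Sending $y$ to $\partial z$ identifies $U(\fh)$ with the graded subring of $A_1(K)[z]$ spanned by all $bz^i$ with $\ord b \le i$.
  Let $a \in A_1(K)$ have order $d$.
  Factors of $az^d$ are homogeneous, and $az^d=(bz^i)(cz^j)$ forces $a=bc$, $i=\ord b$ and $j=\ord c$.
  Hence $\cP_{U(\fh)}(az^d) \cong \cP_{A_1(K)}(a)$, and $U(\fh)$ is universal.
\end{proof}

\subsection*{Quantum planes and quantum Weyl algebras}
In the quantum case, the role of $\varphi$ and $\psi$ is played by a triangular matrix and its inverse.

\begin{theorem}\label{thm:quantum}
  Let $K$ be a field, let $q \in K^\times$ not be a root of unity, and let $\kappa \in \{0,1\}$.
  Then $R=K\langle x,y \mid yx-qxy=\kappa \rangle$ is universal, and $\cL(R^\bullet)=\cL_{\max}$.
\end{theorem}

\begin{proof}
  We embed $R$ in $B$ by $y \mapsto \tau$ if $\kappa=0$, and by $y \mapsto ((q-1)x)^{-1}(\tau-1)$ if $\kappa=1$.
  In both cases the elements of $R$ preserve $D_0$, and
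  \begin{equation}\label{eq:sandwich}
    D[\tau] \subset R \subset D[x^{-1}][\tau].
  \end{equation}
  To $f=\sum_i a_i\tau^i$ we attach the upper triangular $\bZ\times\bZ$ matrix $M(f)$ over $F$ with entry $\sigma^k(a_i)$ in position $(k,k+i)$.
  Then $M(fg)=M(f)M(g)$.
  Note that $v_c(\sigma^k(r))=v_{q^kc}(r)$ for $c \in K^\times$ and $r \in F$.

  Let $X_0,\ldots,X_m$ be a pattern.
  The multiplicative group of the infinite field $K$ is not finitely generated, so we can choose $c_1,\ldots,c_m \in K^\times$ with pairwise disjoint orbits $q^{\bZ}c_l$.
  Put
  \[
    N=m+1, \qquad J=[-3m-2,3m+3], \qquad \lambda=\prod_{l=1}^m\prod_{k=-2}^{3}(x-q^kc_l)^N .
  \]
  Let $\epsilon_{l,j}$ be $1$ if $l \in X_j$ and $0$ otherwise.
  Let $\Phi_l$ be the $\bZ\times\bZ$ matrix that has the block
  \[
    \Phi_l^0=\begin{pmatrix} 1&1&0\\ 0&x-c_l&1\\ 0&0&1 \end{pmatrix}
  \]
  in the rows and columns $[1,3]$, and agrees with the identity matrix elsewhere.
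  The inverse of $\Phi_l^0$ is upper triangular and has a pole of order exactly $1$ at $c_l$.

  Apply Lemma~\ref{lem:approx} with $h=1$ and $C=\{\, q^kc_l : k \in J,\ l \in [1,m] \,\}$.
  We obtain a rigid system, with leading coefficients $\lambda$, such that $M(f_j)$ and $\Phi_l^{\epsilon_{l,j}-\epsilon_{l,j-1}}$ agree modulo $(x-c_l)^ND_{c_l}$ in all positions $(k,k+i)$ with $k \in J$ and $i \in [0,2]$.
  By the choice of $\lambda$, they agree in the whole of each row $k \in [-2,3]$.
  These rows contain all nonzero entries of the columns $[1,3]$.

  Fix $l$.
  By the above, $M(f_j)$ is congruent modulo $(x-c_l)^ND_{c_l}$ to the direct sum of $(\Phi_l^0)^{\epsilon_{l,j}-\epsilon_{l,j-1}}$ and a matrix over $D_{c_l}$ indexed by $\bZ\setminus[1,3]$.
  As all poles have order at most $1$ and $N>m$, it follows that
  \[
    M(f_{i,j}) \equiv (\Phi_l^0)^{\epsilon_{l,j}-\epsilon_{l,i}} \oplus M' \pmod{(x-c_l)D_{c_l}}
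  \]
  for a matrix $M'$ over $D_{c_l}$.
  Hence the coefficients of $f_{i,j}$ have no pole on $q^{\bZ}c_l$ if and only if $\epsilon_{l,i} \le \epsilon_{l,j}$.
  They have no poles outside the $m$ orbits.
  In view of \eqref{eq:sandwich}, this proves condition (1) of Proposition~\ref{prop:criterion}.

  If $\epsilon_{l,i} \le \epsilon_{l,j}$, then for each $k \in \bZ$ both row $k$ and column $k$ of $M(f_{i,j})$ contain a unit of $D_{c_l}$.
  For $k \in [1,3]$ this can be read off from $\Phi_l^0$.
  For $k \in J\setminus[1,3]$ the diagonal entry is a unit.
  For $k \notin J$ take the entry at distance $3(j-i)$ from the diagonal.
  It is a product of elements $\sigma^{k'}(\lambda)$ with $|k'-k| \le 3m$, and these are units because $k' \notin [-2,3]$.

  Now let $f_{0,j}r \in R$ and $r^{-1}f_{j,m} \in R$ with $r \in F^\times$.
  Passing from $f_{0,j}$ to $f_{0,j}r$ multiplies column $k$ by $\sigma^k(r)$, and passing from $f_{j,m}$ to $r^{-1}f_{j,m}$ divides row $k$ by $\sigma^k(r)$.
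  So $r$ has no zero or pole on any of the $m$ orbits.
  The remaining primes $\pi \ne x$ are permuted by $\sigma$ up to scalars, and the leading coefficients of $f_{0,j}$ and $f_{j,m}$ are units at all of them.
  Comparing leading coefficients, we see that $v_\pi(r)=0$ for these $\pi$ too.
  This is condition (2), and we conclude as in Theorem~\ref{thm:diff}.
\end{proof}

\begin{remark}
  \mbox{}
  \begin{enumerate}
    \item Since the algebras in Corollary~\ref{cor:weyl} are finite factorization domains \cite{BHL17}, the posets $\cP(a)$ occurring in them are \emph{exactly} the finite posets with a least and a greatest element.
      In $A_1(K)$, such a poset with $m+1$ elements is realized by an operator of order $3m$.
    \item The proof of Lemma~\ref{lem:rigid} needs the $\mu_s$ to be distinct.
      We make no claim about Weyl algebras in positive characteristic, or about quantum planes at roots of unity.
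  \end{enumerate}
\end{remark}

\section{Orders in central simple algebras}\label{sec:orders}

\begin{center}
  \emph{In this section $R$ is an $\cO$-order in a central simple algebra $A$ of degree $n$ over a global field $K$.}
\end{center}

We use the notation of Section~\ref{sec:prelim}, and do not assume that $R$ is maximal.
The first lemma is well known (compare \cite{Fro75}).

\begin{lemma}\label{lem:definite}
  Suppose that $R$ is not Hermite.
  Then $\hA^1 \not\subset Y$.
  Moreover $n \ge 2$, the algebra $A$ is a division algebra, and $A^1$ is discrete and cocompact in $\hA^1$.
\end{lemma}

\begin{proof}
  Let $I$ be a stably free right ideal that is not free.
  Comparing dimensions, we get $I\oplus R^k \cong R^{k+1}$ for some $k$.
  The Krull--Schmidt theorem over the completions shows that $I=\xi R$ with $\xi \in \hA^\times$, and then $\diag(\xi,1,\ldots,1) \in \GL_{k+1}(A)\GL_{k+1}(\hR)$.
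  Over the semilocal rings $A$ and $R_\fp$, every invertible matrix is a product of elementary matrices and a matrix $\diag(u,1,\ldots,1)$.
  Hence $\nr(\xi)=\nr(\alpha)\nr(u)$ with $\alpha \in A^\times$ and $u \in \hR^\times$, and $\alpha^{-1}\xi u^{-1}$ lies in $\hA^1\setminus Y$.

  In particular $n \ge 2$.
  As $Y$ is closed and contains $A^1$, the group $A^1$ is not dense in $\hA^1$.
  By \ref{f:sa}, the groups $A_v^1$ with $v \in S_\infty$ are compact, so $A$ is a division algebra.
  The last assertion follows from \ref{f:compact} by projecting along these compact factors.
\end{proof}

\begin{definition}
  \mbox{}
  \begin{enumerate}
    \item A \emph{step at $\fp$}, for a good prime $\fp$, is an element $\varpi \in R_\fp$ whose reduced norm has valuation $1$.
      We regard it as an element of $A_\fp^\times \subset \hA^\times$.
    \item A subset $U \subset \hA^\times$ is \emph{admissible} if it is open, satisfies $A^\times U=U$, and meets $\hA^1$.
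  \end{enumerate}
\end{definition}

If $\varpi$ is a step at $\fp$, then $R_\fp/\varpi R_\fp$ is a simple module, by the Smith normal form.
We show first that a single step suffices to reach any open set.

\begin{lemma}\label{lem:step}
  Let $A$ be a division algebra, let $\xi \in \hA^\times$, let $V=A^\times V$ be a non-empty open subset of $\hA^\times$, and let $S$ be a finite set of primes.
  Then there exists a step $\varpi$ at a prime $\fp \notin S$ such that $\xi\varpi \in V$.
\end{lemma}

\begin{proof}
  We enlarge $S$ so that it is non-empty, every $\fl \notin S$ is good and satisfies $\xi_\fl \in R_\fl^\times$, and
  \[
    V \supset \prod_{\fl \in S}V_\fl\times\prod_{\fl \notin S}R_\fl^\times
  \]
  with non-empty open sets $V_\fl \subset A_\fl^\times$.
  The discriminant of the reduced characteristic polynomial is a nonzero polynomial function on $A$, so it does not vanish on any non-empty open subset of $A_\fl$.
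  By weak approximation there is an $\alpha_0 \in A$ of nonzero discriminant with $\alpha_0 \in \xi_\fl V_\fl^{-1}$ for all $\fl \in S$.
  Then $E=K[\alpha_0]$ is a separable field extension of degree $n$, and $\nr$ restricts to the norm of $E/K$.
  Let $\cO_E$ be the integral closure of $\cO$ in $E$.
  There is a finite set of primes $S' \supset S$ such that $\cO_E \subset R_\fl$ for all $\fl \notin S'$.

  By weak approximation in $E$, choose $\beta \in E^\times$ so close to $\alpha_0$ above $S$, and so close to $1$ above $S'\setminus S$, that
  \begin{equation}\label{eq:beta}
    \beta \in \xi_\fl V_\fl^{-1} \ \text{ for $\fl \in S$}, \qquad \beta \in R_\fl^\times \ \text{ for $\fl \in S'\setminus S$}.
  \end{equation}
  Let $\mathfrak m$ be a product of high powers of all primes of $\cO_E$ above $S'$.
  Then \eqref{eq:beta} also holds for $\beta\gamma$ whenever $\gamma \in E^\times$ and $\gamma \equiv 1 \pmod{\mathfrak m}$ multiplicatively.
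  Let $\mathfrak b$ be the part of $\beta\cO_E$ that is prime to $\mathfrak m$.
  The primes of $\cO_E$ of residue degree greater than $1$ over $\cO$ have Dirichlet density $0$.
  So \ref{f:dirichlet} yields a prime $\mathfrak P=\gamma\mathfrak b$ of residue degree $1$, with $\gamma \equiv 1 \pmod{\mathfrak m}$, that lies above some $\fp \notin S'$.

  The element $\alpha=\beta\gamma$ satisfies \eqref{eq:beta}, and the part of $\alpha\cO_E$ prime to $\mathfrak m$ is $\mathfrak P$.
  Hence $\alpha \in R_\fl^\times$ for all $\fl \notin S\cup\{\fp\}$, while $\alpha \in R_\fp$ and $\nr(\alpha)$ has valuation $1$ at $\fp$.
  Thus $\varpi=\xi_\fp^{-1}\alpha \in R_\fp$ is a step at $\fp$.
  Checking each component, we find $\alpha^{-1}\xi\varpi \in V$, and so $\xi\varpi \in V$.
\end{proof}

We need one step that serves finitely many pairs of sets at once.
Statements of this kind are related to the equidistribution of Hecke points \cite{COU01}.
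As we are free to choose the prime, we can do without bounds for Hecke eigenvalues.
We first arrange all pairs at an auxiliary prime $\fq$, and then transpose.

\begin{lemma}\label{lem:mixing}
  Suppose that $R$ is not Hermite.
  Let $\fq$ be a good prime, and let $U_1,\ldots,U_N$ be admissible sets.
  Then there exist $\xi$,~$\eta \in \hA^1$ and elements $g_{i,j} \in A_\fq^1$ such that $\xi g_{i,j} \in U_i$ and $\eta g_{i,j} \in U_j$ for all $i$,~$j \in [1,N]$.
\end{lemma}

\begin{proof}
  By Lemma~\ref{lem:definite}, the space $Z=A^1\backslash\hA^1$ carries a right-invariant probability measure $\rho$, which is positive on non-empty open sets.
  The group $G=A_\fq^1 \cong \SL_n(K_\fq)$ is non-compact and normal in $\hA^1$.
  By \ref{f:sa}, it has a dense orbit in $Z$.

  The $G$-invariant vectors in $L^2(Z)$ form a closed $\hA^1$-invariant subspace.
  In it, the vectors fixed by some compact open subgroup of $\hA^1$ are dense.
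  Such a vector is a locally constant function that is constant on a dense orbit, and hence is constant.
  So only the constants are $G$-invariant.
  Applying \ref{f:hm} to their orthogonal complement, we find that $\rho(Vg\cap V') \to \rho(V)\rho(V')$ as $g \to \infty$ in $G$, for all open $V$,~$V' \subset Z$.
  Therefore, if $V_1$,~$V_2$, $V_1'$,~$V_2'$ are non-empty and open, some $g \in G$ satisfies both $V_1g\cap V_1' \ne \emptyset$ and $V_2g\cap V_2' \ne \emptyset$.

  Let $Z_i \subset Z$ be the image of $U_i\cap\hA^1$, a non-empty open set.
  We have just shown that each of the open sets $\bigcup_{g \in G} Z_ig\times Z_jg$ is dense in $Z\times Z$.
  There are finitely many of them, so they have a common point.
  Any lift $(\xi,\eta)$ of this point has the required property.
\end{proof}

\begin{proposition}\label{prop:simultaneous}
  Suppose that $R$ is not Hermite.
  Let $U_1,\ldots,U_N$ be admissible sets and let $S$ be a finite set of primes.
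  Then there exists a step $\varpi$ at a prime $\fp \notin S$ such that $U_i\cap U_j\varpi^{-1}$ is admissible for all $i$,~$j \in [1,N]$.
\end{proposition}

\begin{proof}
  Fix a good prime $\fq$, and take $\xi$, $\eta$ and $g_{i,j}$ from Lemma~\ref{lem:mixing}.
  The open set $V=\bigcap_{i,j}U_jg_{i,j}^{-1}$ contains $\eta$ and satisfies $A^\times V=V$.
  Lemma~\ref{lem:step} gives a step $\varpi$ at a prime $\fp \notin S\cup\{\fq\}$ with $\xi\varpi \in V$.
  Since $\varpi$ and $g_{i,j}$ belong to different primes, they commute, and so $\xi g_{i,j}\varpi=\xi\varpi g_{i,j} \in U_j$.
  Thus $\xi g_{i,j}$ lies in $\hA^1\cap U_i\cap U_j\varpi^{-1}$.
  The other two conditions for admissibility are clear.
\end{proof}

\begin{theorem}\label{thm:orders}
  Let $\cO$ be a holomorphy ring in a global field $K$, and let $R$ be an $\cO$-order in a central simple $K$-algebra.
  Suppose that $R$ has a stably free right ideal that is not free.
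  Then, for every $m \in \bN$, there exist distinct primes $\fp_1,\ldots,\fp_m$ with the following property.
  For every family $\cF$ of subsets of $[1,m]$ containing $\emptyset$ and $[1,m]$, there exists $a \in R^\bullet$ such that
  \[
    \nr(a)\cO=\fp_1\cdots\fp_m \qquad\text{and}\qquad \cP(a) \cong (\cF,\subset).
  \]
  In particular, $R$ is universal and $\cL(R^\bullet)=\cL_{\max}$.
\end{theorem}

\begin{proof}
  Given steps $\varpi_1,\ldots,\varpi_m$ at distinct primes $\fp_1,\ldots,\fp_m$, write $\varpi_X=\prod_{i \in X}\varpi_i$ for $X \subset [1,m]$.
  For an arbitrary family $\cF$ of subsets of $[1,m]$, let
  \[
    U_m(\cF)=\{\, \xi \in \hA^\times : \text{for all $X \subset [1,m]$, we have $\xi\varpi_X \in Y$ if and only if $X \in \cF$} \,\}.
  \]
  We show by induction on $m \in \bN_0$ that the steps can be chosen so that all the sets $U_m(\cF)$ are admissible.
  For $m=0$ these sets are $Y$ and its complement, and both are admissible by Lemma~\ref{lem:definite}.
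  Suppose that $\varpi_1,\ldots,\varpi_m$ have been found.
  Apply Proposition~\ref{prop:simultaneous} to the finitely many sets $U_m(\cF)$, with $S=\{\fp_1,\ldots,\fp_m\}$, and call the resulting step $\varpi_{m+1}$.
  For a family $\cF$ of subsets of $[1,m+1]$, put
  \[
    \cF_0=\{\, X \subset [1,m] : X \in \cF \,\}, \qquad \cF_1=\{\, X \subset [1,m] : X\cup\{m+1\} \in \cF \,\}.
  \]
  Since the steps commute, $U_{m+1}(\cF)=U_m(\cF_0)\cap U_m(\cF_1)\varpi_{m+1}^{-1}$.
  This set is admissible, which completes the induction.

  Now let $\cF$ contain $\emptyset$ and $[1,m]$, and choose $\xi \in U_m(\cF)$.
  As $\xi \in Y$, we may multiply $\xi$ on the left by an element of $A^\times$ and assume that $\xi \in \hR^\times$.
  Then the lattices $I_X=\xi\varpi_XR$ are right ideals of $R=I_\emptyset$, and $I_X$ is principal if and only if $X \in \cF$.
  In particular $I_{[1,m]}=aR$ for some $a \in R^\bullet$, and $\nr(a)\cO=\fp_1\cdots\fp_m$.
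  The completion of $R/aR$ is simple at each $\fp_i$ and is zero at all other primes.
  Hence the $I_X$ are all the right ideals containing $a$, and $I_X \supset I_{X'}$ if and only if $X \subset X'$.
  Therefore $\cP(a) \cong (\cF,\subset)$.

  Universality follows from Lemma~\ref{lem:reduce}(1).
  Since $R/bR$ is finite for every $b \in R^\bullet$, the ring $R$ has bounded factorizations, and Proposition~\ref{prop:lengths} applies.
\end{proof}

For maximal orders, this complements the transfer theorem of \cite{Sme13}.
Let $\mathcal C_A(\cO)$ be the group of nonzero fractional ideals of $\cO$ modulo the principal ideals generated by elements of $\nr(A^\times)$.
This is a finite ray class group, and we write $\cB(\mathcal C_A(\cO))$ for the monoid of zero-sum sequences over it.

\begin{corollary}\label{cor:dichotomy}
  For a maximal $\cO$-order $R$ in $A$, the following are equivalent.
  \begin{enumerate}[label=\textup{(\alph*)}]
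    \item $R$ is not Hermite.
    \item $R$ is universal.
    \item $\cL(R^\bullet)=\cL_{\max}$.
    \item There is no weak transfer homomorphism from $R^\bullet$ to a commutative cancellative semigroup.
  \end{enumerate}
  If these conditions fail, then $\cL(R^\bullet)=\cL(\cB(\mathcal C_A(\cO)))$.
\end{corollary}

\begin{proof}
  Suppose first that $R$ is Hermite.
  By duality, its stably free left ideals are free as well, and \cite[Theorem~1.1]{Sme13} gives a transfer homomorphism $R^\bullet \to \cB(\mathcal C_A(\cO))$.
  Then the two systems of sets of lengths agree, and $\Delta(R^\bullet)$ is finite because $\mathcal C_A(\cO)$ is finite.
  So (b), (c) and (d) all fail.

  Now assume (a).
  Then (b) and (c) hold by Theorem~\ref{thm:orders}.
  To prove (d), suppose that $\theta\colon R^\bullet \to H$ is a weak transfer homomorphism to a commutative cancellative semigroup.
  It extends to a homomorphism from $A^\times$ to the quotient group of $H$, and by \ref{f:sk} this extension is trivial on $A^1$.
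  If $a$,~$b \in R^\bullet$ satisfy $\nr(a)=\varepsilon^n\nr(b)$ with $\varepsilon \in \cO^\times$, it follows that $\theta(a)=\theta(\varepsilon b)$, and so $\sL(a)=\sL(b)$.
  Hence the elements whose reduced norm generates a given ideal have at most $[\cO^\times:(\cO^\times)^n]$ different sets of lengths.
  This index is finite, by the unit theorem.
  On the other hand, taking chains for $\cF$ in Theorem~\ref{thm:orders}, we find each of $\{1\},\ldots,\{m\}$ as the set of lengths of an element whose reduced norm generates $\fp_1\cdots\fp_m$.
  For large $m$ this is a contradiction.
\end{proof}

\begin{example}
  Let $R$ be a maximal $\bZ$-order in a definite quaternion algebra over $\bQ$.
  The ray class group is trivial, so every right ideal is stably free, and $R$ is Hermite if and only if its class number is $1$.
  By Eichler's class number formula, this happens exactly for the discriminants $2$, $3$, $5$, $7$ and $13$.
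  In these five cases, which include the Hurwitz quaternions, every set of lengths is a singleton.
  For every other discriminant, starting with $11$, each finite non-empty subset of $\bN_{\ge 2}$ is a set of lengths.
\end{example}

\end{document}
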